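\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\ddb}{i\partial\bar\partial}
\newcommand{\C}{\mathbb C}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Boundary Rigidity of Bergman-Harmonic Functions]{Boundary Rigidity of Bergman-Harmonic Functions on Strictly Pseudoconvex Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 32T15; Secondary 32A25, 31C10, 35J70}
\keywords{Graham type theorem, Bergman metric, K\"ahler--Einstein metric, logarithmic singularity, pluriharmonic functions}

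\begin{document}
\begin{abstract}
Let $\Omega\subset\C^n$ be a smoothly bounded strictly pseudoconvex domain. We ask whether a Bergman-harmonic function that is regular up to $\partial\Omega$ must be pluriharmonic, as Graham proved for the ball. We show that it must, with an explicit finite order of regularity, unless the logarithmic coefficient of the Bergman kernel vanishes to infinite order on the whole boundary. On an open dense set of domains $C^{2n+5}$ regularity suffices, and the same is true for the K\"ahler--Einstein metric. In $\C^2$ the conclusion holds on every smoothly bounded pseudoconvex domain. Graham's exponent $n$ does not carry over: a strictly pseudoconvex domain in $\C^3$ can carry a Bergman-harmonic function in $C^3(\overline\Omega)$ that is not pluriharmonic.
\end{abstract}
\maketitle

\section{Introduction}

A theorem of Graham \cite{Gr83} states that a function on the unit ball of $\C^n$ which is harmonic for the Bergman metric, and of class $C^n$ up to the sphere, is pluriharmonic. A regularity assumption thus turns one equation into an overdetermined system. Every bounded domain has a Bergman metric, and one would like to know how general this phenomenon is. We study it on strictly pseudoconvex domains with no symmetry. Our approach joins the rigidity theory that began with Graham to the theory of the logarithmic singularity of the Bergman kernel.

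On the rigidity side, Graham--Lee \cite{GL} considered the metrics $-\ddb\log\rho$, where $\rho$ is a smooth defining function. They showed that for $n\ge3$ rigidity can fail, even for a rotation-invariant $\rho$ on the ball; see also Li--Wei \cite{LW}. The boundary obstruction to smoothness is an operator like the critical CR GJMS operator. Takeuchi proved that the latter is nonnegative for $n=2$ \cite{Ta20}, but can have negative eigenvalues in higher dimensions \cite{Ta18,Ta26}. Positive results for the Bergman metric have therefore relied on symmetry. Li--Simon \cite{LS} treated the polydisc, Chen--Li \cite{ChLi} and Xiao \cite{Xi} classical domains, and Chen--Liu \cite{ChLiu} all irreducible bounded symmetric domains. To our knowledge, the question for the Bergman metric of a general strictly pseudoconvex domain has remained open for $n\ge3$.

On the side of asymptotics, let $\rho>0$ be a smooth defining function of a bounded strictly pseudoconvex domain $\Omega$. Fefferman \cite{Fe74} proved that the Bergman kernel on the diagonal is
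\begin{equation}\label{fef}
K=\varphi\rho^{-n-1}+\psi\log\rho,\qquad \varphi,\psi\in C^\infty(\overline\Omega),\quad \varphi|_{\partial\Omega}>0 .
\end{equation}
Cheng--Yau \cite{CY} constructed the complete K\"ahler--Einstein metric $\ddb\Phi$, with $\det(\Phi_{i\bar j})=e^{(n+1)\Phi}$. Lee--Melrose \cite{LM} obtained the expansion
\begin{equation}\label{lm}
e^{-\Phi}\sim\rho\sum_{j\ge0}\eta_j(\rho^{n+1}\log\rho)^j,\qquad \eta_j\in C^\infty(\overline\Omega),\quad\eta_0|_{\partial\Omega}>0,
\end{equation}
which may be differentiated term by term. The logarithmic coefficients were studied by Fefferman \cite{Fe79}, Graham \cite{Gr87a,Gr87b} and Hirachi \cite{Hi}.

These logarithms occur beyond the order at which the Graham--Lee obstruction appears. We show that they nevertheless produce rigidity. A smooth function that is harmonic for a metric containing logarithms satisfies one equation for each power of $\log\rho$. Two of the additional equations restore the positivity that the obstruction operator lacks.

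Throughout, $\Omega\subset\C^n$ is a bounded domain with $C^\infty$ boundary. When it is strictly pseudoconvex, let $d$ be the largest integer such that $\psi=O(\rho^d)$. We put $d=\infty$ if $\psi$ vanishes to infinite order at every boundary point.

\begin{theorem}\label{main}
Let $u$ be harmonic on $\Omega$ for the indicated metric. In each of the following cases, $u\in C^m(\overline\Omega)$ implies that $u$ is pluriharmonic.
\begin{center}
\small\renewcommand{\arraystretch}{1.4}
\begin{tabular}{@{}lll@{}}
\hline
\textbf{Domain}&\textbf{Metric}&$m$\\ \hline
$n\ge3$, strictly pseudoconvex, $d<\infty$&Bergman&$2n+2d+5$\\ \hline
$n\ge3$, strictly pseudoconvex, $\eta_1|_{\partial\Omega}\not\equiv0$&K\"ahler--Einstein&$2n+5$\\ \hline
$n=2$, pseudoconvex&Bergman&$3$\\ \hline
\end{tabular}
\end{center}
\end{theorem}

The hypothesis in the first row concerns a single boundary point. It fails only if $K^{-1/(n+1)}$ is smooth on $\overline\Omega$.

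\begin{corollary}[Graham type theorem]\label{generic}
Let $n\ge3$. On a $C^\infty$-open and dense set of strictly pseudoconvex domains, every $u\in C^{2n+5}(\overline\Omega)$ that is harmonic for the Bergman or the K\"ahler--Einstein metric is pluriharmonic.
\end{corollary}

On the ball, regularity along part of the sphere forces nothing, as the Poisson--Szeg\H o kernel shows. Nearby domains can be much more rigid.

\begin{corollary}\label{local}
Let $n\ge3$ and let $N$ be an open set meeting the unit sphere. There are domains $\Omega$, equal to the ball outside $N$ and arbitrarily $C^\infty$-close to it, on which every Bergman-harmonic function of class $C^{2n+5}$ on $\overline\Omega\cap N$ is pluriharmonic.
\end{corollary}

The order of regularity must in general exceed Graham's.

\begin{theorem}\label{counter}
There is a strictly pseudoconvex circular domain $\Omega\subset\C^3$ with real-analytic boundary that carries a Bergman-harmonic function in $C^3(\overline\Omega)$ which is not pluriharmonic. The same domain carries such a function for its K\"ahler--Einstein metric.
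\end{theorem}

For strictly pseudoconvex domains and smooth $u$, the third row of Theorem~\ref{main} can be deduced from \cite{GL,Ta20}; our proof allows arbitrary degeneracy of the Levi form. We do not determine the optimal $m$, and we do not settle the case $n\ge3$, $d=\infty$. The conjecture of Ramadanov \cite{Ra} predicts that a domain in $\C^n$ with $d=\infty$ has spherical boundary. Remark~\ref{manifold} shows that, for domains in complex manifolds, K\"ahler--Einstein rigidity can fail when the logarithmic terms vanish.

Section~\ref{s2} describes the metrics, and Section~\ref{s3} derives the additional boundary equations. Sections~\ref{s4} and~\ref{s5} treat $n\ge3$ and $n=2$. Section~\ref{s6} constructs the example, and Section~\ref{s7} proves the results stated above. Appendix~\ref{app} contains the proof of Proposition~\ref{uc}.

\section{The metrics and basic properties}\label{s2}

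Except in Section~\ref{s5}, $\Omega$ is strictly pseudoconvex. We may assume that $u$ is real. For a strictly plurisubharmonic $\Phi$, write $\Delta_\Phi=\Phi^{i\bar j}\partial_i\bar\partial_j$. We identify a collar of the boundary with $\partial\Omega\times[0,\rho_0)$, the second coordinate being $\rho$. A form is called bounded if its Euclidean coefficients are bounded, and $|\cdot|_e$ denotes Euclidean length.

\subsection{The model metric}

Put $p=\log\rho$ and $\omega=-\ddb p$. Locally, choose a basis $L_1,\dots,L_{n-1}$ of $\ker\partial\rho\subset T^{1,0}$ that is orthonormal for $-\rho_{i\bar j}$. Let $\xi$ be the $(1,0)$-field with $\xi\rho=1$ that is orthogonal to the $L_j$ for this form. With $\kappa=-\rho_{i\bar j}\xi^i\bar\xi^j$, the fields
\begin{equation}\label{frame}
\rho^{1/2}L_1,\ \dots,\ \rho^{1/2}L_{n-1},\quad \rho(1+\kappa\rho)^{-1/2}\xi
\end{equation}
form an orthonormal frame for $\omega$ near $\partial\Omega$. In particular the inverse metric is smooth up to the boundary, and $\omega^n=\rho^{-n-1}(1+O(\rho))\,d\rho\,d\mu$ for a smooth positive density $d\mu$ on $\partial\Omega$.

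Norms, traces and $(1,0)$-gradients $\nabla$ refer to $\omega$. We identify real $(1,1)$-forms with Hermitian endomorphisms, so that $\omega=I$, and write $\nu_F=i\partial F\wedge\bar\partial F$. Let $d_b$ denote the differential along the level sets of $\rho$. For $F\in C^1(\overline\Omega)$, the frame \eqref{frame} gives
\begin{equation}\label{grad}
\begin{gathered}
|\nabla p|^2=1+O(\rho),\qquad |\nabla p|_e=O(\rho),\qquad |\nabla F|=O(\rho^{1/2}),\\
\langle\nabla F,\nabla p\rangle=O(\rho),\qquad |\nabla F|_e\le C\rho|d_bF|+O(\rho^2).
\end{gathered}
\end{equation}
For a bounded $(1,1)$-form $\gamma$ and vectors $Z,Z'$, it gives
\begin{equation}\label{forms}
|\gamma|=O(\rho),\qquad |\gamma Z|\le C\rho^{1/2}|Z|_e,\qquad |\langle\gamma Z,Z'\rangle|\le C|Z|_e|Z'|_e .
\end{equation}
If $\gamma$ is continuous up to the boundary, then $\rho^{-1}|\gamma|$ tends to the Levi norm of $\gamma_H$, the restriction of $\gamma$ to the complex tangent space of $\partial\Omega$. These estimates need only $\rho\in C^2$.

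\begin{lemma}\label{power}
Let $b$ be of class $C^2$ up to the boundary and let $j\ge0$. Then
\[
\ddb(\rho^jb)=j\rho^jb\,(j\nu_p-I)+O(\rho^{j+1/2}),\qquad
\tr\ddb(\rho^jb)=j(j-n)\rho^jb+O(\rho^{j+1}).
\]
If $A$ is bounded and $\tr A=O(\rho^2)$, then $\tr\bigl(A\,\ddb(\rho^jb)\bigr)=O(\rho^{j+2})$.
\end{lemma}

\begin{proof}
Apply \eqref{grad} and \eqref{forms} to
\[
\ddb(\rho^jb)=\rho^j\bigl(jb(j\nu_p-I)+2j\Re(i\partial p\wedge\bar\partial b)+\ddb b\bigr).\qedhere
\]
\end{proof}

\subsection{Logarithmic potentials}

The following notion covers both canonical metrics.

\begin{definition}\label{logpot}
Let $k\ge n+1$ be an integer. A real-analytic strictly plurisubharmonic function $\Phi$ on $\Omega$ is a \emph{logarithmic potential of order $k$} if, for some smooth defining function $\rho$, one has near $\partial\Omega$
\[
\Phi=-p+v_0+v_1p+v_2p^2+R .
\]
Here $v_0=O(\rho^k)$, $v_1=a\rho^k$ and $v_2=cv_1^2+b\rho^{2k+1}$, where $v_0,a,b\in C^\infty(\overline\Omega)$ and $c$ is a constant with $2c\ne k^2$. The Euclidean derivatives of $R$ of order $j\le3$ are $O(\rho^{3k-j}|p|^3)$.
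\end{definition}

Differentiating and collecting powers of $p$, we get
\begin{equation}\label{metric}
\ddb\Phi=I+\Gamma_0+p\Gamma_1+p^2\Gamma_2+O(\rho^{3k-1}|p|^3).
\end{equation}
The forms $\Gamma_j$ are smooth up to the boundary, and
\begin{equation}\label{gammas}
\Gamma_0,\Gamma_1=O(\rho^k),\qquad \Gamma_1=\ddb v_1+O(\rho^{2k}),\qquad\Gamma_2=\ddb v_2=O(\rho^{2k}).
\end{equation}
These formulas use only $v_2=O(\rho^{2k})$, and not the value of $c$.

\begin{lemma}\label{canonical}
If $d<\infty$, then $\frac1{n+1}\log K$ is a logarithmic potential of order $n+1+d$ with $a|_{\partial\Omega}\not\equiv0$. The K\"ahler--Einstein potential is a logarithmic potential of order $n+1$, and $a$ has the same boundary zeros as $\eta_1$.
\end{lemma}

\begin{proof}
Replace $\rho$ by $\rho\varphi^{-1/(n+1)}$ near the boundary. Then \eqref{fef} reads $K=\rho^{-n-1}(1+\tilde\psi(p+s))$, where $\tilde\psi=\rho^{n+1}\psi$ and $s$ is smooth. Expanding the logarithm to second order gives
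\[
(n+1)v_1=\tilde\psi-\tilde\psi^2s,\qquad (n+1)v_2=-\tfrac12\tilde\psi^2 .
\]
This proves the first assertion, with $c=-(n+1)/2$.

In the K\"ahler--Einstein case put $k=n+1$ and replace $\rho$ by $\eta_0\rho$. Then \eqref{lm} gives the required expansion with $v_2=O(\rho^{2k})$, and it remains to find $c$. Insert \eqref{metric} into $\log\det(\Phi_{i\bar j})=k\Phi$ and compare the coefficients of $\rho^{2k}p^2$. This yields $\tr\Gamma_2-\frac12\tr\Gamma_1^2=kv_2+o(\rho^{2k})$. By Lemma~\ref{power}, modulo $o(\rho^{2k})$,
\[
\tr\Gamma_2=2k(k+1)v_2,\qquad \tr\Gamma_1^2=k^2(k^2-k-1)v_1^2 .
\]
Hence $2c=k(k^2-k-1)/(2k+1)<k^2$.
\end{proof}

\section{Differential equations at the boundary}\label{s3}

In this section and the next, $n\ge3$ and $\Phi$ is a logarithmic potential of order $k$. Let $\Sigma$ be a connected component of $\{x\in\partial\Omega:a(x)\ne0\}$. Assume that $\Delta_\Phi u=0$ on $\Omega$, and that $u$ is of class $C^{2k+3}$ up to the boundary near $\overline\Sigma$. Put
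\[
A=\ddb u,\qquad [F,G]=\Re\langle A\nabla F,\nabla G\rangle .
\]
We first separate the powers of $\log\rho$. This device was used by Fu--Wong \cite{FW} for the Einstein condition on the Bergman metric.

\begin{lemma}\label{separate}
Near $\overline\Sigma$,
\begin{align}
\tr A&=O(\rho^{k+1}),\label{e0}\\
\tr(A\,\ddb v_1)&=O(\rho^{2k+1}),\label{e1}\\
\tr\bigl(A\,((\ddb v_1)^2-\ddb v_2)\bigr)&=O(\rho^{2k+3}).\label{e2}
\end{align}
\end{lemma}

\begin{proof}
The equation is $\tr((\ddb\Phi)^{-1}A)=0$. Since $|A|=O(\rho)$, the Neumann series for \eqref{metric} gives
\begin{equation}\label{sep}
F_0+pF_1+p^2F_2=O(\rho^{3k}|p|^3)=o(\rho^{2k+2}),
\end{equation}
where
\begin{gather*}
F_0=\tr\bigl((I-\Gamma_0+\Gamma_0^2)A\bigr),\qquad
F_1=\tr\bigl((\Gamma_0\Gamma_1+\Gamma_1\Gamma_0-\Gamma_1)A\bigr),\\
F_2=\tr\bigl((\Gamma_1^2-\Gamma_2)A\bigr).
\end{gather*}
Each $F_j$ is a linear combination of the second derivatives of $u$, with coefficients that are smooth up to the boundary and $O(\rho^{jk+1})$. Thus $F_j=\rho^{jk+1}\tilde F_j$ with $\tilde F_j\in C^{2k+1}$.

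Apply Taylor's formula along a line of the collar. The left side of \eqref{sep} becomes a combination of the functions $\rho^lp^j$ with $l\le2k+2$, plus $o(\rho^{2k+2})$. These functions have distinct orders of magnitude, and none is $o(\rho^{2k+2})$. So all the coefficients vanish. It follows that $F_0=O(\rho^{2k+2})$ and $F_1,F_2=O(\rho^{2k+3})$ uniformly. Now use \eqref{gammas} and $|A|=O(\rho)$.
\end{proof}

Near $\Sigma$, put
\[
w=\tfrac1k\log|a|,\qquad q=p+w,
\]
so that $v_1=\pm e^{kq}$. Thus $e^q$ is a defining function near $\Sigma$ determined by the logarithmic term.

\begin{proposition}\label{two}
Locally uniformly over $\Sigma$,
\[
[q,q]=O(\rho^3),\qquad \tr(A\,\ddb w)=O(\rho^3).
\]
\end{proposition}

\begin{proof}
Write $\beta=\ddb w$, $X=\tr(A\nu_q)=[q,q]$ and $Y=\tr(A\beta)$. Since $\ddb q=\beta-I$,
\[
\ddb v_1=kv_1(k\nu_q+\beta-I),\qquad \ddb(v_1^2)=2kv_1^2(2k\nu_q+\beta-I).
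\]
Equations \eqref{e0} and \eqref{e1} give
\begin{equation}\label{first}
kX+Y=O(\rho^3).
\end{equation}

By \eqref{grad}, $|\nabla q|_e=O(\rho)$ and $\nu_q^2=(1+O(\rho))\nu_q$. By \eqref{forms}, $X=O(\rho^2)$, and both $|A\nabla q|$ and $|\beta\nabla q|$ are $O(\rho^{3/2})$. Hence $\tr(A\nu_q\beta)$, $\tr(A\beta\nu_q)$ and $\tr(A\beta^2)$ are $O(\rho^3)$. Using \eqref{first}, we obtain
\[
\tr\bigl(A(k\nu_q+\beta-I)^2\bigr)=(k^2-2k)X-2Y+O(\rho^3)=k^2X+O(\rho^3).
\]
By Lemma~\ref{power}, the term $b\rho^{2k+1}$ of $v_2$ contributes $O(\rho^{2k+3})$ to $\tr(A\,\ddb v_2)$. Therefore
\[
\tr(A\,\ddb v_2)=2kc\,v_1^2(2kX+Y)+O(\rho^{2k+3})=2k^2c\,v_1^2X+O(\rho^{2k+3}).
\]
Equation \eqref{e2} now becomes $k^2(k^2-2c)v_1^2X=O(\rho^{2k+3})$. Since $2c\ne k^2$, we get $X=O(\rho^3)$, and then $Y=O(\rho^3)$ by \eqref{first}.
\end{proof}

\section{The case \texorpdfstring{$n\ge3$}{n>=3}}\label{s4}

\subsection{Vanishing of the tangential Hessian}

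We integrate by parts over $\Sigma$. The argument is a weighted version of the identity by which Graham--Lee \cite{GL} characterized CR pluriharmonic functions. The weight degenerates where $a=0$, and we know nothing about this zero set. The next lemma, a weak form of the higher order Glaeser inequalities \cite{GG}, controls the resulting error.

\begin{lemma}\label{glaeser}
For $a\in C^\infty(\partial\Omega)$ and $s>0$,
\[
\lim_{\delta\to0}\ \delta^s\int_{\partial\Omega}\frac{|da|}{|a|+\delta}\,d\mu=0 .
\]
\end{lemma}

\begin{proof}
By Fubini's theorem in finitely many charts, it suffices to treat a function on a bounded interval, with bounds depending on finitely many derivatives. Fix an integer $l>1/s$ and cut the interval into $O(\delta^{-1/l})$ pieces of length at most $\delta^{1/l}$. On each piece, a Taylor polynomial $Q$ of degree $l$ satisfies $|a-Q|\le\delta/2$ and $|a'-Q'|\le C\delta$ for small $\delta$. Hence
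\[
\frac{|a'|}{|a|+\delta}\le\frac{2|Q'|}{|Q|+\delta}+C .
\]
The piece splits into at most $2l$ intervals on which $|Q|$ is monotone, so it contributes $O(\log(1/\delta))$. The total is $O(\delta^{-1/l}\log(1/\delta))$.
\end{proof}

\begin{proposition}\label{tangential}
$A_H=0$ on $\Sigma$.
\end{proposition}

\begin{proof}
For real $(1,1)$-forms,
\[
n(n-1)\,\gamma_1\wedge\gamma_2\wedge\omega^{n-2}=\bigl(\tr\gamma_1\tr\gamma_2-\tr(\gamma_1\gamma_2)\bigr)\omega^n .
\]
The form $A\wedge\omega^{n-2}$ is closed. Stokes' theorem therefore gives, for $\Psi$ compactly supported in the interior of the collar,
\begin{equation}\label{stokes}
\int\Psi\bigl(|A|^2-(\tr A)^2\bigr)\omega^n=\int u\bigl(\tr(A\,\ddb\Psi)-\tr A\,\tr\ddb\Psi\bigr)\omega^n .
\end{equation}

Fix a nonzero $\zeta\in C_c^\infty(\mathbb R)$ with $\zeta\ge0$. Fix a smooth nondecreasing $\chi_1$ that equals $0$ on $(-\infty,0]$ and $1$ on $[1,\infty)$. For $\delta,\varepsilon>0$ put $\chi(w)=\chi_1(kw-\log\delta)$ and
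\[
\Psi=\chi(w)\,\zeta(q-\log\varepsilon)\qquad\text{on }\Sigma\times(0,\rho_0),
\]
with $\Psi=0$ where $|a|\le\delta$. On the support of $\Psi$, $\rho$ is comparable to $\varepsilon$, with constants depending on $\delta$. For small $\varepsilon$ the support thus lies over $\{x\in\Sigma:|a(x)|\ge\delta/2\}$. This set is compact because $a=0$ on $\partial\Sigma$. So $\Psi$, extended by zero, may be used in \eqref{stokes}.

With $\beta=\ddb w$,
\[
\ddb\Psi=\chi\zeta''\nu_q+\chi\zeta'(\beta-I)+\chi'\zeta\beta+\chi''\zeta\nu_w+2\chi'\zeta'\Re(i\partial q\wedge\bar\partial w).
\]
By \eqref{e0} and Proposition~\ref{two},
\begin{equation}\label{err}
\tr(A\,\ddb\Psi)-\tr A\,\tr\ddb\Psi=\chi''\zeta\,[w,w]+2\chi'\zeta'\,[q,w]+O_\delta(\rho^3).
\end{equation}
From now on $C$ is independent of $\delta$. By \eqref{grad} and \eqref{forms},
\[
|[p,p]|+|[p,w]|\le C\rho^2(1+|d_bw|)+O_\delta(\rho^3).
\]
Proposition~\ref{two} also says that $[p,p]+2[p,w]+[w,w]=O_\delta(\rho^3)$. Hence $[w,w]$ and $[q,w]$ obey the same bound, which is linear in $|d_bw|$.

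Multiply \eqref{stokes} by $\varepsilon^{n-2}$ and let $\varepsilon\to0$. In the variable $t=q-\log\varepsilon$,
\[
\varepsilon^{n-2}\rho^2\omega^n=(1+O_\delta(\varepsilon))\,e^{(2-n)t}\,|a|^{s}\,dt\,d\mu,\qquad s=\frac{n-2}k>0 .
\]
The left side of \eqref{stokes} tends to a fixed positive multiple of $\int_\Sigma\chi(w)|a|^s|A_H|^2d\mu$. The first two terms on the right of \eqref{err} are supported where $\delta\le|a|\le e\delta$. Consequently
\[
\int_{\Sigma\cap\{|a|\ge e\delta\}}|a|^s|A_H|^2\,d\mu\le C\delta^s\int_{\partial\Omega}\Bigl(1+\frac{|da|}{|a|+\delta}\Bigr)d\mu .
\]
Let $\delta\to0$ and apply Lemma~\ref{glaeser}.
\end{proof}

\subsection{From the boundary to the interior}

\begin{lemma}\label{flat}
Each $x_0\in\Sigma$ has a neighborhood $N$ and a pluriharmonic function $h$ on $\Omega\cap N$ such that $U=u-h$ satisfies $|U|+|\nabla U|=O(\rho^{2n+1})$.
\end{lemma}

\begin{proof}
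The first step is the classical argument of Bedford--Federbush \cite{BF}. Let $\theta$ be a contact form on $\partial\Omega$ with kernel $H$, the complex tangent bundle. By Proposition~\ref{tangential}, the pullback of $A$ to $\Sigma$ has the form $\theta\wedge\gamma$. It is closed, so $d\theta\wedge\gamma=0$ on $H$. Since $d\theta$ is symplectic on $H$ and $\dim_{\mathbb R}H\ge4$, we get $\gamma|_H=0$. Thus the pullback of $A$ vanishes.

It follows that the pullback of $2\partial u$ is closed. Near $x_0$ it equals $dF$, where $F$ is a CR function of class $C^{2k+3}$ with $\Re F=u$. By Lewy's theorem, $F$ extends holomorphically to $\Omega\cap N$, with the same regularity up to the boundary; see \cite[Chapter~14]{Bo}. Put $h=\Re F$. Then $\Delta_\Phi U=0$, $\ddb U=A$, and $U=0$ on $\Sigma\cap N$.

Suppose that $U=\rho^jb$ with $1\le j\le2n$ and $b\in C^{2k+3-j}$. By Lemma~\ref{power}, $|A|=O(\rho^j)$. The equation and \eqref{metric} then give $\tr A=o(\rho^j)$, so $j(j-n)b=0$ on the boundary. If $j=n$, Lemma~\ref{power} gives
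\[
\tr(A\,\ddb v_1)=nk\,ab\,\rho^{n+k}\tr\bigl((n\nu_p-I)(k\nu_p-I)\bigr)+o(\rho^{n+k}),
\]
and the trace on the right tends to $k(n-1)$. Since $2k+1>n+k$, equation \eqref{e1} forces $b=0$ on the boundary in this case too. By induction, $U=\rho^{2n+1}b$ with $b\in C^2$.
\end{proof}

\begin{proposition}\label{uc}
Let $N$ be a neighborhood of $x_0\in\partial\Omega$. If $\Delta_\Phi U=0$ and $|U|+|\nabla U|=O(\rho^{2n+1})$ on $\Omega\cap N$, then $U$ vanishes on a nonempty open subset of $\Omega\cap N$.
\end{proposition}

The proof is in Appendix~\ref{app}.

\begin{theorem}\label{core}
Let $n\ge3$, let $\Phi$ be a logarithmic potential of order $k$, and let $\Sigma$ be a component of $\{x\in\partial\Omega:a(x)\ne0\}$. If $\Delta_\Phi u=0$ on $\Omega$ and $u$ is of class $C^{2k+3}$ up to the boundary near $\overline\Sigma$, then $u$ is pluriharmonic on $\Omega$.
\end{theorem}

\begin{proof}
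By Lemma~\ref{flat} and Proposition~\ref{uc}, $\ddb u$ vanishes on an open set. The operator $\Delta_\Phi$ is elliptic with real-analytic coefficients, so $u$ is real-analytic. Hence $\ddb u=0$ on $\Omega$.
\end{proof}

\section{The case \texorpdfstring{$n=2$}{n=2}}\label{s5}

In this section $\Omega\subset\C^2$ is only assumed pseudoconvex. Put $t=-\log\rho$, and let $d\mu$ be any smooth positive density on $\partial\Omega$.

\begin{lemma}\label{growth}
Each point of a dense open subset of $\partial\Omega$ has a neighborhood on which $\log K=ct+O(1)$, with $c=2$ or $c=3$.
\end{lemma}

\begin{proof}
Near a strictly pseudoconvex point this holds with $c=3$, by \cite[Theorem~3.5.1]{Ho}. The interior of the remaining set is Levi-flat, and the two open sets together are dense. The Ohsawa--Takegoshi theorem \cite{OT} gives $K\ge C^{-1}\rho^{-2}$.

Near a Levi-flat point, choose coordinates in which the inner normal is the positive real $z_2$-axis. The leaf through a nearby boundary point $x$ contains a holomorphic graph $z_2=h_x(z_1)$, $|z_1-x_1|<r_0$, with $r_0$ small and uniform. For small $\delta$, the set
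\[
\{|z_1-x_1|<r_0,\ |z_2-h_x(z_1)-\delta|<\delta/4\}
\]
lies in $\Omega$. It is the image of a bidisc under a biholomorphism of Jacobian one. Monotonicity of the kernel gives $K(x+(0,\delta))\le C\delta^{-2}$.
\end{proof}

\begin{theorem}\label{dimtwo}
Every Bergman-harmonic $u\in C^3(\overline\Omega)$ is pluriharmonic.
\end{theorem}

\begin{proof}
Put $A=\ddb u$, so that $A\wedge\ddb\log K=0$. Write
\[
A\wedge\ddb t=\rho^{-2}A\wedge(\nu_\rho-\rho\,\ddb\rho)=\rho^{-2}E\,d\rho\,d\mu .
\]
The function $E$ is $C^1$ up to the boundary. Hence $E=E_0+\rho E_1+o(\rho)$ uniformly, with $E_0,E_1\in C(\partial\Omega)$. We claim that $E_0=E_1=0$.

It suffices to work in a neighborhood given by Lemma~\ref{growth}. For $\Psi\in C_c^\infty(\Omega)$ supported there, Stokes' theorem gives
\begin{equation}\label{weak}
c\int\Psi\rho^{-2}E\,d\rho\,d\mu=\int(ct-\log K)\,A\wedge\ddb\Psi .
\end{equation}
Let $f$ be a test function on this part of the boundary, extended along the collar. Let $\zeta\in C_c^\infty(1,2)$ have integral one, and let $L\to\infty$.

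First take $\Psi=f\rho\,\zeta(t/L)$. Then $A\wedge\ddb\Psi=O(1+(L\rho)^{-1})$, with support in $\{L<t<2L\}$. So the right side of \eqref{weak} is bounded. The left side is $cL\int fE_0\,d\mu+o(L)$, and hence $E_0=0$. In particular,
\begin{equation}\label{nut}
A\wedge\nu_t=O(\rho^{-1}),\qquad A\wedge\ddb t=O(\rho^{-1}).
\end{equation}
Next take $\Psi=f\zeta(t/L)$. By \eqref{nut}, the same bound holds for $A\wedge\ddb\Psi$. The left side of \eqref{weak} is now $cL\int fE_1\,d\mu+o(L)$, so $E_1=0$. This proves the claim.

Thus, along the whole boundary, $A\wedge\nu_t=O(\rho^{-1})$ and $A\wedge\ddb t=o(\rho^{-1})$. Let $\eta$ be smooth, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Then
\[
\int\eta(t/L)\,A\wedge A=\int u\,\bigl(L^{-1}\eta'\,A\wedge\ddb t+L^{-2}\eta''\,A\wedge\nu_t\bigr)\longrightarrow0 .
\]
Hence $\int_\Omega A\wedge A=0$. Since $A$ is trace-free for the Bergman metric, $A\wedge A\le0$, with equality only where $A=0$.
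\end{proof}

\section{Failure of Graham's exponent}\label{s6}

Let $h\in C^\infty(\mathbb P^2)$ satisfy $\ddb\log|z|^2+\ddb h>0$ on $\mathbb P^2$. Then
\[
\Omega_h=\{z\in\C^3:|z|^2e^{h([z])}<1\}
\]
is a strictly pseudoconvex circular domain. We call a function invariant if it is unchanged by $z\mapsto e^{i\theta}z$. Near the boundary, invariant functions are functions of $\rho$ and $x\in\mathbb P^2$.

Here $\rho$ is Fefferman's defining function \cite{Fe76}, which satisfies $\det((-\log\rho)_{i\bar j})=\rho^{-4}(1+O(\rho^4))$. It is given by an explicit differential expression in any defining function, so we may take it invariant. Its metric $\omega$ is preserved by local biholomorphisms, modulo $\ddb(\rho^4b)$ with $b$ smooth. For this $\rho$, the coefficient $\varphi$ in \eqref{fef} is a constant plus $O(\rho^2)$ \cite{Fe79,Gr87b}. Thus both canonical potentials have the form
\begin{equation}\label{pot3}
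\Phi=-\log\rho+\text{const}+\rho^2b+O(\rho^4\log\rho),
\end{equation}
where $b$ is smooth and the remainder has a full expansion in $\rho$ and $\log\rho$.

Let $\Delta_0=\Delta_{-\log\rho}$. By \eqref{frame}, both $\Delta_0$ and $\Delta_\Phi$ act on invariant functions as operators of the form
\begin{equation}\label{normal}
\alpha\rho^2\partial_\rho^2-2\beta\rho\partial_\rho+\rho\,(g^{jl}\partial_j\partial_l+c^j\partial_j)+\rho^2e^j\partial_j\partial_\rho .
\end{equation}
Here $\partial_j$ are real derivatives on $\mathbb P^2$, the matrix $(g^{jl})$ is positive definite, and $\alpha=\beta=1$ on the boundary. The coefficients of $\Delta_0$ are smooth. Those of $\Delta_\Phi$, together with $(\alpha-\beta)/\rho$, are smooth modulo terms $O(\rho^3\log\rho)$ with full expansions.

\subsection{The obstruction operator}

Solve $\Delta_0u=0$ in powers of $\rho$, using \eqref{normal}. Each $f\in C^\infty(\mathbb P^2)$ has a smooth invariant extension $u_f$, unique modulo $O(\rho^3)$, with
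\[
\Delta_0u_f=-\rho^3Pf+O(\rho^4).
\]
This defines an elliptic differential operator $P$ with principal part $-\frac14(g^{jl}\partial_j\partial_l)^3$ and $P1=0$. Its coefficients depend continuously on $h\in C^\infty$.

As in \cite{GZ}, $P$ is symmetric for $d\mu$. Indeed, the integral of $(u_f\Delta_0u_{f'}-u_{f'}\Delta_0u_f)\omega^3$ over $\{\varepsilon<\rho<\rho_0\}$ contains the term $\log(1/\varepsilon)\int(f'Pf-fPf')\,d\mu$. Green's formula expresses the same integral through boundary terms that contain no logarithm. Similarly,
\[
\mathcal Q(f)=\int fPf\,d\mu
\]
is the coefficient of $\log(1/\varepsilon)$ in $-\int_{\varepsilon<\rho<\rho_0}u_f\Delta_0u_f\,\omega^3$. Its integrand is therefore invariant under local biholomorphisms.

\begin{lemma}\label{kernel}
There are a real-analytic $h$ and a nonconstant $f\in C^\infty(\mathbb P^2)$ with $Pf=0$.
\end{lemma}

\begin{proof}
We begin with a model; the resulting formula is a case of Takeuchi's factorization \cite{Ta18}. On the bidisc $X$ put
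\[
\vartheta=-\tfrac23\sum_{j=1}^2\log(1-|\xi_j|^2)+\tfrac13\log\tfrac49,\qquad
\Delta_X=\Delta_\vartheta=\tfrac32\sum_{j=1}^2(1-|\xi_j|^2)^2\partial_{\xi_j}\bar\partial_{\xi_j}.
\]
Then $\det(\vartheta_{i\bar j})=e^{3\vartheta}$, and $-\Delta_X$ has spectrum $[\frac34,\infty)$. Let $y=1-|\tau|^2e^{\vartheta}$ on $X\times\C$. On $\{y>0\}$ the potential $\vartheta-\log y$ has K\"ahler form
\[
y^{-1}\ddb\vartheta+(1-y)y^{-2}\nu_{\log(1-y)},
\]
and it solves the Monge--Amp\`ere equation exactly. Its volume form is a constant times $y^{-4}\,dy\,d(\arg\tau)\,dV_X$. Its Laplacian $\Delta$ satisfies
\begin{equation}\label{model}
\Delta(y^jf)=j(j-3)y^jf+y^{j+1}\bigl(\Delta_X+j(2-j)\bigr)f,\qquad f\in C^\infty(X).
\end{equation}
Hence
\[
u_f=f+\tfrac y2\Delta_Xf+\tfrac{y^2}4(\Delta_X+1)\Delta_Xf,\qquad
\Delta u_f=\tfrac{y^3}4\Delta_X^2(\Delta_X+1)f .
\]
In the model, $\mathcal Q$ is thus a positive multiple of the quadratic form of $\lambda^2(\lambda-1)$, where $\lambda=-\Delta_X$. This function is negative on $[\frac34,1)$. Since $X$ is complete, $C_c^\infty(X)$ is a core for the powers of $\Delta_X$. So $\mathcal Q(f_0)<0$ for some $f_0$ with compact support in a smaller bidisc $D\Subset X$.

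Extend the one-variable summands of $\vartheta|_D$ to smooth strictly subharmonic functions on $\C$ of logarithmic growth. This gives a strictly plurisubharmonic $\vartheta_1$ on $\C^2$. Choose $\varepsilon>0$ small and then $C$ large. A regularized maximum of $\varepsilon\vartheta_1$ and $\log(1+|\xi|^2)-C$ equals $\varepsilon\vartheta$ on $D$, and equals the second function near infinity. Write it as $\log(1+|\xi|^2)+h_1$, where $\xi=(z_1/z_3,z_2/z_3)$ and $h_1\in C^\infty(\mathbb P^2)$. Over $D$, the substitution $\tau=z_3^{1/\varepsilon}$ identifies $\Omega_{h_1}$ locally with the model near the boundary. Hence $\mathcal Q(f_0)<0$ for $\Omega_{h_1}$. This persists when $h_1$ is replaced by a close real-analytic approximation.

For $0\le s\le1$, let $\lambda(s)$ be the lowest eigenvalue of $P$ for $\Omega_{sh_1}$ on the orthogonal complement of the constants. It is continuous in $s$, and $\lambda(1)<0$. On the ball, $P$ acts on spherical harmonics of bidegree $(j,j)$ as a positive multiple of $(j(j+1)(j+2))^2$ \cite{Gr83}. Thus $\lambda(0)>0$, and $\lambda(s)=0$ for some $s$.
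\end{proof}

\subsection{Regularity of the harmonic extension}

\begin{lemma}\label{regular}
If $Pf=0$, then for either canonical potential $\Phi$ there is an invariant $u\in C^3(\overline{\Omega_h})$ with $\Delta_\Phi u=0$ and boundary value $f$.
\end{lemma}

\begin{proof}
By \eqref{pot3} and the last statement of Lemma~\ref{power}, $\Delta_\Phi u_f=O(\rho^4)$. More precisely, $G=-\rho^{-4}\Delta_\Phi u_f$ is smooth modulo a term $O(\rho\log\rho)$ with a full expansion.

Solve $\Delta_\Phi v=\rho^4G$ on $\{\rho>\varepsilon\}$ with zero boundary values. Since $|\partial\Phi|$ is bounded in the metric, $\Delta_\Phi e^{-\gamma\Phi}\le-\gamma e^{-\gamma\Phi}$ for small $\gamma>0$. So these solutions are uniformly bounded. Near the boundary,
\[
\Delta_\Phi(\rho^3-\rho^{7/2})=-\tfrac74\rho^{7/2}+O(\rho^4),
\]
so they are uniformly $O(\rho^3)$. As $\varepsilon\to0$, a subsequence converges to an invariant solution $v=\rho^3b$ with $b$ bounded. The function $u=u_f+v$ is harmonic and has boundary value $f$.

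By \eqref{normal},
\[
\alpha(\rho b_{\rho\rho}+4b_\rho)+g^{jl}b_{jl}+e^j\rho b_{j\rho}+(c^j+3e^j)b_j+\frac{\alpha-\beta}\rho(2\rho b_\rho+6b)=G .
\]
Put $\rho=|\zeta|^2$ with $\zeta\in\mathbb R^8$. Then $\rho\partial_\rho^2+4\partial_\rho$ becomes a quarter of the Euclidean Laplacian in $\zeta$, and $\rho\partial_\rho=\frac12\zeta\cdot\partial_\zeta$. For small $|\zeta|$ the equation is uniformly elliptic in $(\zeta,x)$, with $C^2$ coefficients and right side in $C^{1,1/2}$. The set $\{\zeta=0\}$ has codimension $8$, so it is removable for bounded solutions. Schauder theory gives $b\in C^3$ as a function of $(\zeta,x)$.

Finally, $\partial_\rho^j(\rho^3b)$ is $\rho^{3-j}$ times a polynomial of degree $j$ in $\rho\partial_\rho$ applied to $b$. Hence all derivatives of $v$ in $(\rho,x)$ of order at most three are continuous up to $\rho=0$.
\end{proof}

\begin{remark}\label{manifold}
Formula \eqref{model} also holds on the disc bundle of $K_X^{-1/3}$, where $X$ is a product of two hyperbolic curves of genus four; compare \cite{Ta18}. Every eigenvalue of a curve of curvature $-1$ can be brought below any number greater than $\frac14$ by a deformation \cite[Chapter~8]{Bu}. By continuity, we may choose one factor with the eigenvalue $\frac23$, and then $\Delta_Xf=-f$ for a nonconstant $f$. By \eqref{model}, $(2-y)f$ is harmonic for the complete K\"ahler--Einstein metric of the disc bundle. It is smooth up to the boundary. It is not pluriharmonic, because it is nonconstant on the compact zero section. Here the potential contains no logarithmic terms.
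\end{remark}

\section{Proofs of the main results}\label{s7}

\begin{proof}[Proof of Theorem~\ref{main}]
The first two rows follow from Lemma~\ref{canonical} and Theorem~\ref{core}, with $k=n+1+d$ and $k=n+1$ respectively. The third row is Theorem~\ref{dimtwo}.
\end{proof}

\begin{proof}[Proof of Corollaries~\ref{generic} and~\ref{local}]
The values of $\psi$ and $\eta_1$ at $x\in\partial\Omega$ depend continuously on a finite jet of the defining function at $x$. Up to nonzero factors, they are nonzero polynomials in the coefficients of the Moser normal form at $x$ \cite{Fe79,Gr87a,Gr87b,Hi}. Hence the conditions $\psi|_{\partial\Omega}\not\equiv0$ and $\eta_1|_{\partial\Omega}\not\equiv0$ are open. They can be achieved by an arbitrarily small change of finitely many coefficients, cut off near $x$. Corollary~\ref{generic} now follows from Theorem~\ref{main}.

For Corollary~\ref{local}, perturb the sphere in this way inside a compact subset of $N$. Then $d=0$, and $\psi$ vanishes on the boundary outside that compact set. Every component $\Sigma$ in Theorem~\ref{core} therefore has its closure in $N$, and that theorem applies.
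\end{proof}

\begin{proof}[Proof of Theorem~\ref{counter}]
Take $h$ and $f$ from Lemma~\ref{kernel}, and $u$ from Lemma~\ref{regular}. Then $u$ is invariant and nonconstant. An invariant pluriharmonic function on $\Omega_h$ is radial and harmonic on each disc through the origin, and is therefore constant. So $u$ is not pluriharmonic.
\end{proof}

\appendix
\section{Proof of Proposition~\ref{uc}}\label{app}

Local unique continuation at infinity was proved by Mazzeo \cite{Ma} for asymptotically hyperbolic metrics. Complex hyperbolic half-balls were treated by Biquard--Herzlich \cite{BH}, and Li--Liu \cite{LL} adapted their method to the Bergman metric near spherical points. We need arbitrary boundary points and decay of finite order, so we give a direct proof. The slowly varying exponent follows an idea of Froese--Herbst \cite{FH}.

We use the Riemannian metric $|X|^2=\Phi_{i\bar j}X^i\bar X^j$, with its gradient $\nabla$, its volume, and its Laplacian $\Delta=4\Delta_\Phi$. Since $k\ge4$, the function $r=e^{-\Phi}$ is a $C^3$ defining function comparable to $\rho$. The estimates \eqref{grad} and \eqref{forms} apply to it. Choose $\delta$ so that $\sigma=\delta^2-|z-x_0|^2$ is nonnegative only inside $N$, and put
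\[
\phi=\tfrac12\Phi+2\log\sigma,\qquad Z=\nabla\phi,\qquad D_T=\{z\in\Omega:\sigma>0,\ \phi>T\}.
\]

\begin{lemma}\label{convex}
For every $\eta>0$ there is $T$ such that, on $D_T$,
\[
\bigl||Z|^2-1\bigr|+|\Delta\phi-2n|+|\nabla^2\phi(Z,Z)|\le\eta,\qquad
\nabla^2\phi(X,X)\ge(1-\eta)|X|^2-(X\phi)^2 .
\]
\end{lemma}

\begin{proof}
We have $\Phi_{ij}=-r_{ij}/r+\Phi_i\Phi_j$. Differentiating once more gives the Christoffel symbols. For a function $F$, with $S^{\bar l}=\Phi^{m\bar l}F_m$, the holomorphic part of the covariant Hessian is
\[
F_{;ij}=F_{ij}+r^{-1}S^{\bar l}r_{ij\bar l}-r^{-2}r_{ij}S^{\bar l}r_{\bar l}-F_i\Phi_j-\Phi_iF_j .
\]
For $F=\sigma$, we have $|S|_e=O(r)$ and $S^{\bar l}r_{\bar l}=O(r^2)$. Hence $|\nabla\sigma|+|\nabla^2\sigma|=O(r^{1/2})$. For $F=\Phi$, we have $|S|_e=O(r)$ and $S^{\bar l}r_{\bar l}=-r+O(r^2)$. Hence $\Phi_{;ij}+\Phi_i\Phi_j$ is bounded, and
\[
\tfrac12\nabla^2\Phi(X,X)=|X|^2-(\Re\partial\Phi(X))^2+(\Im\partial\Phi(X))^2+O(r)|X|^2 .
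\]
Also $|\frac12\nabla\Phi|^2=1+O(r)$, $\frac12\Delta\Phi=2n$ and $\Im\partial\Phi(\nabla\Phi)=0$. So $\frac12\Phi$ satisfies the inequalities for small $r$.

On $D_T$ we have $\sigma^4>e^{2T}r$. Thus $r\to0$ uniformly on $D_T$ as $T\to\infty$, and the gradient and Hessian of $\log\sigma$ are $O(r^{1/4})$ there.
\end{proof}

\begin{lemma}\label{carleman}
There is $\eta>0$, depending only on $n$, with the following property. Let $T$ be as in Lemma~\ref{convex}, and let $F'=\lambda\ge3n$ with $|\lambda'|\le\eta\lambda$. Then, for real $V\in C_c^\infty(D_T)$,
\[
\int\lambda(\phi)^3e^{2F(\phi)}V^2\le4\int e^{2F(\phi)}(\Delta V)^2 .
\]
\end{lemma}

\begin{proof}
Put $W=e^FV$, $Y=2ZW+(2n-1)W$ and
\[
E=\Delta W+\lambda^2|Z|^2W-\lambda(Y+W).
\]
Direct computation gives $E=e^F\Delta V+O(\eta\lambda|W|)$. Let $\mathcal R$ denote any quantity bounded by $C_n\eta\int(\lambda|\nabla W|^2+\lambda^3W^2)$. Integration by parts and Lemma~\ref{convex} give
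\begin{align*}
-\int\lambda Y\Delta W&=\int\lambda\bigl(2\nabla^2\phi(\nabla W,\nabla W)-|\nabla W|^2\bigr)+\mathcal R\\
&\ge\int\lambda\bigl(|\nabla W|^2-2(ZW)^2\bigr)+\mathcal R,\\
-\int\lambda^3|Z|^2WY&=\int\bigl(\operatorname{div}(\lambda^3|Z|^2Z)-(2n-1)\lambda^3|Z|^2\bigr)W^2=\int\lambda^3W^2+\mathcal R .
\end{align*}
Now use $2(ZW)^2\le Y^2+4n^2W^2$ and $|WY|\le\frac14Y^2+W^2$. We get
\[
-\int\lambda YE\ge\int\Bigl(\bigl(\tfrac34\lambda^2-\lambda\bigr)Y^2+\lambda|\nabla W|^2+(\lambda^3-\lambda^2-4n^2\lambda)W^2\Bigr)+\mathcal R .
\]
Since $\lambda\ge3n\ge9$, the right side is at least $\int(\frac12\lambda^2Y^2+\frac13\lambda^3W^2)$ for small $\eta$. The left side is at most $\frac12\int(\lambda^2Y^2+E^2)$. Hence
\[
\int\lambda^3W^2\le3\int e^{2F}(\Delta V)^2+C_n\eta^2\int\lambda^2W^2,
\]
and the last term can be absorbed.
\end{proof}

\begin{proof}[Completion of the proof of Proposition~\ref{uc}]
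Fix $\eta$ and $T$ as above. Given $\tau>3n$, let $F(\phi)=\tau\phi$ for $\phi\le T+4$. Beyond this point, let $\lambda=F'$ decrease to the constant value $3n$, subject to $|\lambda'|\le\eta\lambda$. Then $e^{2F(\phi)}\le C_\tau r^{-3n}$ on $D_T$. The volume density is $O(r^{-n-1})$, so the hypothesis on $U$ gives
\begin{equation}\label{finite}
\int_{D_T}e^{2F(\phi)}\bigl(U^2+|\nabla U|^2\bigr)<\infty .
\end{equation}

Let $\chi$ be smooth, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Apply Lemma~\ref{carleman} to
\[
V=\chi(\phi-T)\bigl(1-\chi(\Phi-L)\bigr)U .
\]
We have $|\Delta V|\le C(|U|+|\nabla U|)$, and $\Delta V$ vanishes unless $T+1\le\phi\le T+2$ or $L+1\le\Phi\le L+2$. By \eqref{finite}, the contribution of the second set tends to zero as $L\to\infty$. Therefore
\[
\tau^3e^{2\tau(T+3)}\int_{\{T+3<\phi<T+4\}}U^2\le Ce^{2\tau(T+2)},
\]
with $C$ independent of $\tau$. Letting $\tau\to\infty$ shows that $U=0$ on the nonempty open set $\{T+3<\phi<T+4\}$.
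\end{proof}

\end{document}
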